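\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short construction of one-vertex triangulations of\\ Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Morgan and Thompson (2023) showed how to fill the genus-$g$ boundary of a
one-vertex triangulation with a prescribed handlebody, so that the result has
one vertex and, for a Heegaard splitting, cutwidth at most $4g-2$. We give a
short proof of their theorem, replacing their four subroutines by a single loop
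that generalises the Euclidean algorithm. For attaching circles of total weight
$\tau$, our construction adds at most $2\tau+14g-7$ tetrahedra, and its running
time is $O(\tau+g)$ rather than $O(g\tau+g^2)$. It also accepts ordinary normal
curves as input.
\end{abstract}

\section{Introduction}

Jaco and Rubinstein~\cite{JR} proved that every closed orientable $3$-manifold
has a layered triangulation, which is a one-vertex triangulation modelled on a
Heegaard splitting. Husz\'ar and Spreer~\cite{HS} deduced that a splitting of
genus $g$ yields a triangulation of cutwidth at most $4g-2$, and gave an
algorithm for splittings presented by words in Dehn twists.

He, Morgan and Thompson~\cite{HMT} gave an algorithm that starts from attaching
circles instead. It fills the boundary of any one-vertex triangulation with a
handlebody, in four stages: the circles are turned into edges, the edges are
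moved into separate quadrilaterals, the quadrilaterals are folded, and the
remaining pinched sphere is closed up. Each stage needs its own argument. The
output is identified by following the vertex link through the folds and
comparing with a pinched form of handle attachment.

Our contribution is a simpler algorithm for the same task, with a much shorter
proof. In outline, it is as follows.

\begin{algorithm}\label{alg:intro}
Input: a one-vertex triangulation with attaching circles on its boundary.
\begin{enumerate}
\item Put the circles, or equivalent ones, in normal position, so that they run
along the trivalent graph dual to the boundary triangulation.
\item Flip and delete edges of this graph until only the circles are left.
Attach a tetrahedron for each flip, and a folded tetrahedron for each deletion.
\end{enumerate}
\end{algorithm}

The proof rests on two observations. First, a non-separating multicurve always
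leaves some corner of the graph unused. Flipping repeatedly at such a corner
produces an unused edge, and one count bounds all the flips. Second, once the
vertices and boundary edges of a triangulation are drilled out, attaching either
kind of tetrahedron amounts to gluing a ball along a disc, plus a $2$-handle for
each circle that splits off the graph. So the intermediate vertex links need not
be examined, and no sphere is left to close up at the end.

Several ingredients come from earlier work. The folded tetrahedron is the
\emph{snapped ball} (see~\cite[Section~4]{HS}), which is also the piece attached
by the Wedge-Folder of~\cite{HMT}. Flipping repeatedly opposite a marked corner
adapts Mosher's combing along an arc~\cite{Mosher}, and is closely related to
splitting and shifting train tracks~\cite{PH}. Agol~\cite{Agol} builds layered
triangulations from splitting sequences. The drilled manifold has the standard
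handle structure dual to a triangulation~\cite{Matveev}, and the cutwidth count
is that of~\cite{HS,HMT}. Weight-reducing flips are found by Disarlo and
Parlier~\cite{DP} for arcs and by Bell~\cite{Bell} for curves of large weight;
these results correspond to the first of the four stages above. Our proof
assumes none of these results, and uses only standard facts about surfaces and
handlebodies.

\subsection{Size and width of the output}

Throughout, $M$ is a compact connected orientable $3$-manifold whose boundary
$\Sigma$ is connected and has genus $g\geqslant1$. We write $M(\gamma)$ for its
filling along a system $\gamma$ of attaching circles.

\begin{theorem}\label{thm:intro}
Let $\mathcal T$ be a one-vertex triangulation of $M$ with $n$ tetrahedra, and
let $\gamma$ be given by a combinatorial filling diagram of total weight $\tau$.
In $O(\tau+g)$ time, one can construct a one-vertex triangulation of $M(\gamma)$
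with at most $n+2\tau+14g-7$ tetrahedra. If $\mathcal T$ is a layered
handlebody, then this triangulation has cutwidth at most $4g-2$.
\end{theorem}

The input and the model of computation are those of~\cite{HMT}, where the stated
bounds are $O(g\tau+g^2)$ time, $O(n+g+\tau)$ tetrahedra and cutwidth $4g-2$
\cite[Sections~4.6 and~5.1]{HMT}.\footnote{The estimate proved
in~\cite[Section~4.5]{HMT} for the last stage is $O(g^2)$ new tetrahedra, so the
estimates for the four stages sum to $O(n+g^2+\tau)$. We prove the linear bound
as stated.} Since the algorithms differ, their output triangulations need not be
isomorphic.

\subsection{Outline of paper}

Section~\ref{sec:background} sets up the graphs and triangulations that we use.
Section~\ref{sec:diagrams} converts a filling diagram to normal curves.
Section~\ref{sec:algorithm} presents the algorithm and proves it correct, and
Section~\ref{sec:complexity} bounds the cutwidth.

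\section{Background}\label{sec:background}

\subsection{Graphs on surfaces}

A \emph{graph} on an orientable surface will be a finite embedded trivalent
graph. We allow loops, parallel edges, and components without vertices. The last
are called \emph{circles}, and do not count as edges. The \emph{thickening} of a
graph has a disc for each vertex, a band for each edge, and an annulus for each
circle.

Let $e$ be an edge with distinct ends $u$ and $u'$. Its band and the discs at
$u$ and $u'$ form an embedded disc $D_e$. Four further band ends, the
\emph{legs}, meet $D_e$. We call them $a,b$ at $u$ and $c,d$ at $u'$, in the
cyclic order $a,b,d,c$. Two legs may belong to the same edge. This will not
matter, because we work inside $D_e$.

\begin{definition}[Moves]
To \emph{flip} $e$, replace the graph inside $D_e$ by an edge $e'$ that meets
$a,c$ at one end and $b,d$ at the other. To \emph{delete} $e$, replace the graph
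inside $D_e$ by disjoint arcs joining $a$ to $b$ and $c$ to $d$. See
Figure~\ref{fig:moves}.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,scale=0.95]
\foreach \x in {-5,0,5}{
  \node at (\x-1.2,-1.15) {$a$}; \node at (\x+1.2,-1.15) {$b$};
  \node at (\x-1.2,1.15) {$c$};  \node at (\x+1.2,1.15) {$d$};}
\draw (-6,-1) .. controls (-5.3,-0.3) and (-4.7,-0.3) .. (-4,-1);
\draw (-6,1) .. controls (-5.3,0.3) and (-4.7,0.3) .. (-4,1);
\draw (-1,-1)--(0,-0.45)--(1,-1) (-1,1)--(0,0.45)--(1,1) (0,-0.45)--(0,0.45);
\fill (0,-0.45) circle (2pt) (0,0.45) circle (2pt);
\node at (-0.22,0) {$e$};
\node at (0.3,-0.33) {$u$}; \node at (0.35,0.33) {$u'$};
\node at (0,-0.8) {$\star$};
\draw (4,-1)--(4.55,0)--(4,1) (6,-1)--(5.45,0)--(6,1) (4.55,0)--(5.45,0);
\fill (4.55,0) circle (2pt) (5.45,0) circle (2pt);
\node at (5,0.28) {$e'$}; \node at (4.72,-0.3) {$\star$};
\draw[->] (-1.8,0)--node[above]{delete}(-3.2,0);
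\draw[->] (1.8,0)--node[above]{flip}(3.2,0);
\end{tikzpicture}
\caption{The two moves. The stars show the marked corner in
Algorithm~\ref{alg:chaser}.}
\label{fig:moves}
\end{figure}

\subsection{Triangulations}

A \emph{triangulation} $\mathcal T$ consists of finitely many tetrahedra, some
of whose faces are glued in pairs by affine maps. Ours are all orientable, but
we place no condition on their vertex links. Unglued faces, and their edges, are
called \emph{boundary} faces and edges.

Let $X(\mathcal T)$ be the result of drilling out small open neighbourhoods of
the vertices and the boundary edges. This is always a compact orientable
$3$-manifold, and it can be assembled as follows. Removing a neighbourhood of
the $1$-skeleton from a tetrahedron leaves a ball. On its boundary lie a disc
for each face and a band alongside each edge, forming a thickened complete graph
$K_4$. Glue these balls along the discs according to $\mathcal T$. The bands
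join end to end, giving a band for each boundary edge and an annulus for each
internal edge; orientability excludes M\"obius bands. Finally, restore the
internal edges by attaching a $2$-handle along each annulus.

The unglued discs and the remaining bands are the thickening of a graph
$G(\mathcal T)$ on $\partial X(\mathcal T)$. Its vertices correspond to the
boundary faces. Two cases can be read off from the definition.
\begin{itemize}
\item[(X1)] If $\mathcal T$ is a one-vertex triangulation of $M$, then we have
only drilled along the $1$-skeleton of $\Sigma$. Thus $X(\mathcal T)\cong M$,
and $G(\mathcal T)$ is the graph dual to the triangulation of $\Sigma$. It has
$4g-2$ vertices and $6g-3$ edges, and its complement is a disc.
\item[(X2)] If $\mathcal T$ has no boundary faces, then the components of
$\partial X(\mathcal T)$ are the vertex links, and coning off each of them
recovers $\mathcal T$.
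\end{itemize}

\subsection{Layered handlebodies}

To \emph{layer} a tetrahedron over an edge is to glue two of its faces to the
two exposed triangles beside that edge, with their common edge sent to the given
edge in the same direction by both gluings. A \emph{$g$-spine} is a one-vertex
triangulated surface with one boundary circle and Euler characteristic $1-g$. It
has $2g-1$ triangles, each exposed on both sides. A \emph{layered
handlebody}~\cite{JR} is a triangulation of the genus-$g$ handlebody built by
successive layerings, first over each interior edge of a $g$-spine and then over
any sequence of boundary edges.

\section{Filling diagrams}\label{sec:diagrams}

\subsection{Attaching circles}

A \emph{system of attaching circles}, or just a \emph{system}, is a union
$\gamma$ of $g$ disjoint simple closed curves on $\Sigma$ with connected
complement. Recall that disjoint curves have connected complement if and only if
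they are independent in $H_1(\Sigma;\mathbb Z_2)$, and that there are then at
most $g$ of them. Attaching $2$-handles to $M$ along $\gamma$ leaves a single
boundary sphere, and capping it with a ball gives $M(\gamma)$. The handles and
the ball together form a handlebody.

Disjoint systems $\gamma$ and $C$ give the same filling. Indeed, $C$ lies on the
capping ball of $M(\gamma)$, so it bounds disjoint discs in the handlebody.
Cutting the handlebody along these discs leaves one piece with sphere boundary,
which is a ball because handlebodies are irreducible.

\subsection{Describing curves by weights}

A graph $G$ \emph{carries} a system $C$ if $C$ lies in its thickening, runs
lengthwise through the bands and annuli, and crosses the vertex discs in arcs
joining different band ends. We call these arcs \emph{turns}. The \emph{weight}
$w(e)$ of an edge is the number of strands in its band. The \emph{total weight}
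$\sum_e w(e)$ equals the number of turns. For the graph in (X1), carried curves
are just normal curves, and the weights are their usual edge coordinates.

At a vertex with band ends $a,b,e$, the number of turns around the corner
between $a$ and $b$ is
\begin{equation}\label{eq:turns}
\tfrac12\bigl(w(a)+w(b)-w(e)\bigr).
\end{equation}
A corner with no turns is a \emph{cusp}.

\subsection{Combinatorial filling diagrams}

In~\cite{HMT}, a system $\gamma$ is presented as a bouquet $\Gamma$ of $g$
simple loops that meet only at the vertex $v$ of $\mathcal T$. The loops do not
cross at $v$, and a small perturbation separates them to give $\gamma$. Each
loop is either a boundary edge, or a union of normal arcs and two \emph{rooted}
arcs, which run from a corner of a triangle to the opposite side. A
\emph{combinatorial filling diagram} records $\mathcal T$, the loops that are
edges, and the number of times the other loops cross the interior of each
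boundary edge. The sum of these numbers is its total weight $\tau$.

Perturbing $\Gamma$ could create on the order of $g^2$ new crossings, so we use
the boundary of its neighbourhood instead.

\begin{proposition}\label{prop:normal}
From a combinatorial filling diagram for $\gamma$, one can compute in
$O(\tau+g)$ time the weights of a normal system $C$ with $M(C)\cong M(\gamma)$
and total weight at most $2\tau+12g-6$.
\end{proposition}

\begin{proof}
Let $N$ be a neighbourhood of $\Gamma$ made of a small disc about $v$ and $g$
thin bands, with $\gamma$ in its interior. The disjoint curves of $\gamma$ form
a basis of $H_1(N;\mathbb Z_2)$, so the intersection form of $N$ vanishes and
$N$ is planar. As $\chi(N)=1-g$, it has $g+1$ boundary circles. Let $C$ consist
of any $g$ of them. They form another basis of $H_1(N;\mathbb Z_2)$, so they are
also independent in $H_1(\Sigma;\mathbb Z_2)$. Thus $C$ is a system disjoint
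from $\gamma$, and $M(C)\cong M(\gamma)$.

The curves $\partial N$ cross the edges of $\Sigma$ twice near each of the
$\tau$ crossings of $\Gamma$, at most once near each of the $12g-6$ edge ends,
and nowhere else. While some arc of $C$ enters and leaves a triangle by the same
side, push an innermost such arc across that side. Each push removes two
crossings, and at the end $C$ is normal.

For the running time, note that the rooted arcs in a triangle all start at one
corner, which no normal arc can cut off. Their number is therefore the excess,
if any, of the largest side weight over the sum of the other two. After
subtracting them, formula~\eqref{eq:turns} counts the normal arcs. So in
$O(\tau+g)$ time we can list all arcs of $\Gamma$ and walk around $N$, recording
$C$ as closed walks in $G(\mathcal T)$. Each push cancels a backtrack in one of
these walks. The cyclically reduced walks do not depend on the order of
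cancellation, so we can find them in linear time using a stack, and then count
the weights.
\end{proof}

\section{The filling algorithm}\label{sec:algorithm}

As in~\cite[Section~4]{HMT}, arithmetic operations take constant time, as does
adding a tetrahedron or a gluing to $\mathcal T$, and the boundary triangulation
can be read in $O(g)$ time. We first describe the moves on the graph, and then
the tetrahedra that realise them.

\subsection{Cusp-Chaser}

\begin{algorithm}[Cusp-Chaser]\label{alg:chaser}
Start with the graph $G=G(\mathcal T)$ on $\Sigma$, weighted by a normal system
$C$. While $G$ has a vertex:
\begin{enumerate}
\item\label{step:zero} If some edge other than a loop has weight $0$, delete it.
\item\label{step:chase} Otherwise, mark a cusp and do the following.
\begin{enumerate}
\item Let $e$ be the edge opposite the marked cusp. Label the legs as in
Figure~\ref{fig:moves}, with the cusp between $a$ and $b$. Reflect the labels if
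necessary so that $w(c)-w(a)\geqslant w(d)-w(b)$.
\item Flip $e$, set $w(e')=w(c)-w(a)$, and move the mark to the corner between
$a$ and $e'$.
\item If $w(e')>0$, return to (a). Otherwise, delete $e'$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{example}
On the torus, the three weights are $p,q,p+q$ with $p\leqslant q$. In
Step~\ref{step:chase} we have $w(a)=w(d)=p$ and $w(b)=w(c)=q$, so a flip changes
the weights beside the cusp from $(p,q)$ to $(p,q-p)$. This is the subtractive
Euclidean algorithm.
\end{example}

\begin{proposition}\label{prop:chaser}
If $C$ has total weight $W$, then the Cusp-Chaser terminates in $O(W+g)$ time,
after at most $W$ flips and exactly $2g-1$ deletions. The final graph is a union
of circles isotopic to $C$.
\end{proposition}

\begin{proof}
We maintain two properties: $\Sigma-G$ is connected, and $G$ carries $C$ with
the recorded weights. Both hold at the start, and both survive the deletion of
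an edge of weight $0$. A flip does not change the thickening as a subsurface, so
it preserves the first property. We check the second below.

\emph{A cusp exists.} If a loop has weight $0$, then its vertex has no turns, so
the other edge at that vertex qualifies for Step~\ref{step:zero}. Hence all
weights are positive when Step~\ref{step:chase} begins. Suppose that a component
of $G$ with vertices has no cusp. Take the turn nearest each of its corners.
These turns are joined by the outermost strands of the bands, and so form a
parallel copy of the whole boundary of the thickened component. This is a
non-empty null-homologous union of components of $C$, which is impossible.

\emph{The effect of a flip.} Suppose that all weights are positive and that the
marked corner, at the vertex $u$, is a cusp. Then $w(e)=w(a)+w(b)$ exceeds both
$w(a)$ and $w(b)$, so $e$ is not a loop. Each arc of $C\cap D_e$ joins two
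different legs. None has type $ab$, so every one of them turns exactly once at
$u'$. Write $x_{ad}$ and $x_{bc}$ for the numbers of arcs of types $ad$ and
$bc$. Such arcs would cross, so one of these numbers is zero. Since
\[
2(x_{bc}-x_{ad})=\bigl(w(c)-w(a)\bigr)-\bigl(w(d)-w(b)\bigr)\geqslant0,
\]
we have $x_{ad}=0$. Thus all $w(a)$ arcs from $a$ go to $c$.

The flipped graph carries $C$: arcs of types $ac$ and $bd$ turn once, and arcs
of types $bc$ and $cd$ run along $e'$ and turn at both of its ends. So $e'$ has
weight $w(c)-w(a)$, and the newly marked corner is a cusp. No other weight
changes, so the argument applies again if $w(e')>0$. Moreover, the arcs of type
$ac$ miss the unmarked end of $e'$. That vertex therefore has $w(a)\geqslant1$
fewer turns than $u'$ had.

\emph{Counting moves.} Let $\Phi$ be the number of turns at vertices that do not
hold the mark. Initially $\Phi=W$, and we have just seen that every flip
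decreases $\Phi$. Placing a mark or deleting an edge cannot increase it, because
a mark only disappears when its vertex is deleted. Hence there are at most $W$
flips. Each deletion removes two of the $4g-2$ vertices, so the algorithm stops
after $2g-1$ deletions. We keep lists of the cusps, recognised
by~\eqref{eq:turns}, and of the edges that qualify for Step~\ref{step:zero}.
Each move changes a bounded part of the graph and of these lists, so it takes
constant time.

\emph{The final graph.} It consists of disjoint circles with connected
complement, so there are at most $g$ of them. Each of the $g$ components of $C$
is parallel to one of these circles. No two are parallel to the same circle,
since they are independent in homology. Hence the final graph is isotopic
to~$C$.
\end{proof}

\subsection{Realising the moves}

\begin{algorithm}[Attaching a tetrahedron]\label{alg:attach}
Given a triangulation $\mathcal T$ and a move at an edge $e$ of $G(\mathcal T)$
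that is not a loop:
\begin{enumerate}
\item Take a new tetrahedron $\Delta$ with vertices $0,1,2,3$. If the move is a
deletion, \emph{fold} $\Delta$ by gluing face $023$ to face $123$, fixing $2$
and $3$.
\item Layer $\Delta$ over the boundary edge dual to $e$, using the faces $012$
and $013$. Call the result $\mathcal T'$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:attach}
Up to homeomorphism, $\bigl(X(\mathcal T'),G(\mathcal T')\bigr)$ is obtained
from $\bigl(X(\mathcal T),G(\mathcal T)\bigr)$ by performing the move, attaching
a $2$-handle along each circle that it creates, and discarding those circles
from the graph.
\end{proposition}

\begin{proof}
Whether or not $\Delta$ is folded, $X(\Delta)$ is a ball: the fold adds a
$1$-handle, which is cancelled by the $2$-handle of the internal edge $23$. Let
$e^*$ be the edge of $G(\Delta)$ dual to $01$, and let $D'$ be the disc
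complementary to $D_{e^*}$ in the sphere $\partial X(\Delta)$. Name the legs of
$e^*$ so that $a,b,c,d$ are dual to $02,12,03,13$. Without the fold, $a$ meets
$c$ at the face $023$, and $b$ meets $d$ at the face $123$, so $D'$ contains the
flipped picture in Figure~\ref{fig:moves}. The fold identifies $02$ with $12$
and $03$ with $13$, so in that case $D'$ contains the deleted picture.

The layering joins the bands of $e$ and $e^*$ into an annulus. The $2$-handle on
this annulus meets $X(\Delta)$ in a disc, namely the band of $e^*$, so their
union is a ball. This ball is glued to $X(\mathcal T)$ along the disc $D_e$,
with legs matched to legs. Such a gluing leaves the manifold unchanged (in
particular, orientable), and replaces the picture in $D_e$ by the picture in
$D'$. Any other new annuli are the thickened circles created by this move, and
by definition they receive $2$-handles in $X(\mathcal T')$.
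\end{proof}

\subsection{Full algorithm}

\begin{algorithm}[Filling algorithm]\label{alg:full}
Given a one-vertex triangulation $\mathcal T$ of $M$ and the weights of a normal
system $C$, run the Cusp-Chaser, and apply Algorithm~\ref{alg:attach} at each
move. Return the final triangulation $\mathcal T^*$.
\end{algorithm}

\begin{theorem}\label{thm:main}
If $\mathcal T$ has $n$ tetrahedra and $C$ has total weight $W$, then
Algorithm~\ref{alg:full} takes $O(W+g)$ time, and $\mathcal T^*$ is a one-vertex
triangulation of $M(C)$ with at most $n+W+2g-1$ tetrahedra.
\end{theorem}

\begin{proof}
Each move adds one tetrahedron in constant time, so the bounds follow from
Proposition~\ref{prop:chaser}.

At every stage, the drilled manifold is $M$ with $2$-handles attached along the
circles of $G$, and its boundary graph is the rest of $G$. This holds initially
by (X1). It persists by Proposition~\ref{prop:attach}, since each move takes
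place in a disc away from the existing circles. At the end $G$ is isotopic to
$C$, so $\mathcal T^*$ has no boundary faces and $X(\mathcal T^*)$ is $M$ with
$2$-handles along $C$. The boundary of this manifold is a single sphere. By
(X2), $\mathcal T^*$ has exactly one vertex, and is obtained by capping this
sphere with a ball. It therefore triangulates $M(C)$.
\end{proof}

\section{Triangulation complexity}\label{sec:complexity}

\begin{definition}[Cutwidth]
The \emph{cutwidth} of a triangulation is the least $k$ for which the tetrahedra
can be ordered so that, for every $\ell$, at most $k$ face gluings join one of
the first $\ell$ tetrahedra to a later one.
\end{definition}

\begin{theorem}\label{thm:cutwidth}
If $\mathcal T$ is a layered handlebody of genus $g$, then $\mathcal T^*$ has
cutwidth at most $4g-2$.
\end{theorem}

\begin{proof}
Order the tetrahedra as they were attached, starting from the $g$-spine. The two
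sides of its $2g-1$ triangles give $4g-2$ exposed faces. Every tetrahedron
covers two exposed faces and contributes two new ones, or none if it is folded.
So there are never more than $4g-2$ exposed faces.

Consider a gluing between one of the first $\ell$ tetrahedra and a later one.
The later tetrahedron covers a face that was exposed after step $\ell$: either a
face of the earlier tetrahedron, or the free side of a spine triangle to which
the earlier one is attached. Different gluings use different exposed faces, so
there are at most $4g-2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Proposition~\ref{prop:normal} supplies a normal system $C$ with
$M(C)\cong M(\gamma)$ and $W\leqslant2\tau+12g-6$. Now apply
Theorems~\ref{thm:main} and~\ref{thm:cutwidth}.
\end{proof}

In particular, the algorithm applies to every Heegaard splitting of genus
$g\geqslant1$ of a closed orientable $3$-manifold. Identify one side with a
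layered handlebody, and let $C$ be a normalised system of meridians of the
other. The output is a one-vertex triangulation of the manifold with cutwidth at
most $4g-2$.

\begin{thebibliography}{9}

\bibitem{Agol} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping
tori}, arXiv:1008.1606 (2010).

\bibitem{Bell} M.~C.~Bell, \emph{Simplifying triangulations}, arXiv:1604.04314
(2016).

\bibitem{DP} V.~Disarlo and H.~Parlier, \emph{The geometry of flip graphs and
mapping class groups}, arXiv:1411.4285 (2014).

\bibitem{HMT} A.~He, J.~Morgan and E.~K.~Thompson, \emph{An algorithm to
construct one-vertex triangulations of Heegaard splittings}, arXiv:2312.17556
(2023). Section numbers refer to the revised version that includes running
times.

\bibitem{HS} K.~Husz\'ar and J.~Spreer, \emph{3-Manifold triangulations with
small treewidth}, Symposium on Computational Geometry (2019); full version
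arXiv:1812.05528.

\bibitem{JR} W.~Jaco and J.~H.~Rubinstein, \emph{Layered-triangulations of
3-manifolds}, arXiv:math/0603601 (2006).

\bibitem{Matveev} S.~Matveev, \emph{Algorithmic topology and classification of
3-manifolds}, second edition, Springer, 2007.

\bibitem{Mosher} L.~Mosher, \emph{Tiling the projective foliation space of a
punctured surface}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{306} (1988), 1--70.

\bibitem{PH} R.~C.~Penner with J.~L.~Harer, \emph{Combinatorics of train
tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\end{thebibliography}
\end{document}
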